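\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Fluid mixtures with external forces]{Global weak solutions for
pressure-driven fluid mixtures with external forces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Compressible mixtures that obey Darcy's law and have no molecular diffusion are
studied in the presence of gravity or other external forces. The global existence of
bounded weak solutions is proved for any number of species, in any dimension
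$d\ge2$, and for arbitrary bounded initial data, vacuum included, provided that the
pure species feel different forces. This answers the existence question in an open
problem of Druet and J\"ungel. The same construction gives global segregated
solutions to cross-diffusion systems with a common pressure and independent drifts.
The proof combines a De Giorgi argument for a relaxed system with a convex
integration scheme that acts on whole families of relaxed solutions. Darcy's law is
recovered at each stage from a fixed-point argument.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Gas mixtures in porous rock and cell populations in a tissue are often described by
continuity equations that are coupled through a common pressure. Without molecular
diffusion, the pressure is the only quantity that is smoothed by the flow. As long as
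there are no external forces, it solves a closed parabolic equation, and the existence
theory rests on this fact. A force that distinguishes the species, gravity for
instance, couples the pressure to the rough composition and causes instabilities of
Rayleigh--Taylor type. We construct global weak solutions in this situation, without
smallness or regularity conditions on the initial data.

\subsection{Model equations}

Let $\Omega\subset\R^d$ be a bounded domain and $Q_T=\Omega\times(0,T)$. The mass
densities $\rho=(\rho_1,\ldots,\rho_N)$ of an isothermal mixture satisfy
\begin{equation}\label{1.mix}
  \pa_t\rho_i+\diver(\rho_iv)=0,\qquad v=-\na p+\sum_{i=1}^N\rho_ib_i,\qquad
  p=G(\Lambda(\rho))\quad\mbox{in }Q_T.
\end{equation}
Here $\Lambda$ is the volume extension, which is positively homogeneous of degree one,
$G$ is increasing, and $b_i(x,t)$ is the force per unit mass on the $i$th species.
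Gravity corresponds to $b_1=\cdots=b_N=\vec g$. The constant in Darcy's law has been
scaled to one.

The second model is the cross-diffusion system with independent drifts
\begin{equation}\label{1.drift}
  \pa_tn_j+\diver\big(n_j(-\na G(w)+\gamma(w)f_j)\big)=0,\qquad w=\sum_{j=1}^Jn_j
  \quad\mbox{in }Q_T,
\end{equation}
for $n=(n_1,\ldots,n_J)$, $J\ge2$, where either $\gamma(w)=1$ or $\gamma(w)=w$. The
first choice is used in population dynamics, and the second one links
\eqref{1.drift} to \eqref{1.mix}. We call $n$ {\em segregated} if $n_jn_l=0$ a.e.\ for
$j\neq l$. Both systems are supplemented with no-flux boundary conditions and with
initial data $\rho^0$ and $n^0$, respectively.

\subsection{State of the art}

Without forces, two-species systems were solved in \cite{BGHP85,BHIM12,GPS19}.
Druet and J\"ungel \cite{DrJu20} proved existence and uniqueness for \eqref{1.mix}
with $b_i=0$, any $N$, and no vacuum, by splitting the system into a porous-medium
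equation and transport equations. Segregated solutions with vacuum were constructed by
Jacobs \cite{Jac22}. For more general systems with incomplete diffusion, local
classical solutions \cite{DHJ23} and global measure-valued solutions \cite{HoJu25} are
known. The extension to external forces is posed as an open problem in
\cite[Section 5.2]{DrJu20}. The splitting survives gravity only if
$\sum_i\rho_i^0/\Lambda(\rho^0)$ is constant.

The existence results for \eqref{1.drift} with different drifts that we know from the
literature concern two species in one space dimension. Kim and M\'esz\'aros
\cite{KiMe18} treated ordered data and drifts. M\'esz\'aros and Parker \cite{MePa26}
allowed data of bounded variation for logarithmic and fast-diffusion pressures, and
Skrzeczkowski \cite{Skr26} covered all power laws and general data by compensated
compactness. Santambrogio and Schulz \cite{SaSc26} obtained segregated solutions in
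mass coordinates. Weak solutions are not unique \cite{CJSY26,ElPa26}.

The incompressible two-phase analog of \eqref{1.mix} is the Muskat problem. Convex
integration \cite{DeSz09,MuSv03} was introduced for it in \cite{CFG11,Sze12}, where
\cite{Sze12} identifies the relaxation and relates it to the work of Otto
\cite{Ott99}. Mixing solutions for curved interfaces were found in
\cite{CCF21,CFM22,FoSz18}. They start from sufficiently smooth interfaces and are
constructed for short times.

\subsection{Key ideas}\label{sec.key}

We first construct segregated solutions to \eqref{1.drift}. They give solutions to
\eqref{1.mix}, with each $n_j$ standing for a fixed composition of the mixture. Set
$$
  P(s)=\int_0^s\tau G'(\tau)d\tau,\qquad \Gamma(s)=s\gamma(s),\qquad c=n/w.
$$
Summing \eqref{1.drift} leads to
\begin{equation}\label{1.w}
  \pa_tw=\Delta P(w)-\diver(\Gamma(w)F),\qquad F=\sum_{j=1}^Jc_jf_j.
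\end{equation}
As in \cite{Sze12}, we relax the system by allowing relative fluxes between the
species, and we then trade these fluxes for oscillations. There are three obstacles.

First, a relaxed solution with some continuity is needed for all data and all times.
We combine a sedimentation flux of the type used in \cite{Ott99} with a bounded
nonlocal flux as in \cite{CSV13}, and we arrange them in a triangular way. A De Giorgi
iteration in the spirit of \cite{CaVa10} then gives continuity almost everywhere, one
species after the other.

Second, compressibility excludes the usual localized perturbations. Suppose that all
$f_j$ are parallel to the $x_d$-axis, that $P$ is strictly convex, and that
$w=\bar w>0$ is constant in some region. Let $(\tilde w,\tilde F)$ solve \eqref{1.w}
and differ from $(w,F)$ only in a compact subset of this region. Testing the
difference of the equations with $x_1^2-2P'(\bar w)t$ gives
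$$
  \int\big(P(\tilde w)-P(\bar w)-P'(\bar w)(\tilde w-\bar w)\big)dxdt=0,
$$
so that $\tilde w=w$ and then $\tilde F=F$. Thus a perturbation may have to change the
pressure far away, and no stability estimate is available to control this change.
We therefore treat $F$ as a free parameter and perturb a whole compact family of
relaxed solutions at once, continuously in the parameter. The families have a
coincidence property, a version of the universality of \cite{Hol67}. It is inherited
from one stage to the next and yields members with $F=\sum_jc_jf_j$. Instead of
stability of individual solutions, only upper semicontinuity of the solution set is
needed.

Third, for $J\ge3$, rough traces of further species may be present wherever two species
are being separated. We show that such traces are harmless, whatever their bounded
relative velocity is.

\subsection{Notation}

Points of $Q_T$ are written as $X=(x,t)$, and $e_j$ are the unit vectors of $\R^J$ or
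$\R^N$. The rows of $r\in\R^{J\times d}$ are $r_j$, and the divergence acts on rows.
The letter $K$ denotes generic constants. A bounded function $n$ solves
$\pa_tn+\diver m=0$ with datum $n^0$ if $m\in L^2(Q_T)$ and
$$
  \int_{Q_T}(n\pa_t\zeta+m\cdot\na\zeta)dX+\int_\Omega n^0\zeta(0)dx=0
  \quad\mbox{for all }\zeta\in C^1(\overline Q_T),\ \zeta(T)=0.
$$
We always use the representative that is weakly continuous in time. A {\em weak
solution} to \eqref{1.mix} or \eqref{1.drift} is nonnegative and bounded, has its
pressure in $L^2(0,T;H^1(\Omega))$, and solves the equations in this sense. The free
energy density is
$$
  h(s)=s\int_1^s\frac{G(\tau)}{\tau^2}d\tau,\qquad\mbox{so that}\quad
  sh'-h=G,\quad sh''=G'.
$$

\subsection{Main results}

We impose the following conditions.

\begin{enumerate}[({A}1)]
\item Domain: $d\ge2$, $\Omega\subset\R^d$ is a bounded Lipschitz domain, and $T>0$.
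\item Function $G$: $G\in C^0([0,\infty))\cap C^1((0,\infty))$, $G'>0$, and
$\liminf_{s\to\infty}G'(s)>0$.
\item Drifts: $f_j\in C^0(\overline Q_T;\R^d)$, and $f_j\neq f_l$ a.e.\ for $j\neq l$.
\item Function $\Lambda$: $\Lambda\in C^0([0,\infty)^N)$ is positively homogeneous
of degree one and positive outside the origin.
\item Forces: the fields $b_i/\Lambda(e_i)$, $i=1,\ldots,N$, satisfy (A3).
\end{enumerate}

Assumption (A2) includes $G(s)=c_0s^\alpha$ for all $\alpha\ge1$. It makes $h$
continuous and strictly convex on $[0,\infty)$. For gravity, (A5) says that the pure
species have different densities at equal pressure. It can be dropped for gravity and
linear $\Lambda$; see Section \ref{sec.equal}.

\begin{theorem}[Segregated solutions]\label{thm.seg}
Let (A1)--(A3) hold and let $A>0$. Denote by $\mathcal D_A$ the set of measurable
$n^0:\Omega\to[0,\infty)^J$ with $\sum_jn_j^0\le A$. Then there is a set $\mathcal X$
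of segregated weak solutions to \eqref{1.drift} with data in $\mathcal D_A$, which is
compact in $L^1(Q_T;\R^J)$ and contains a solution for every $n^0\in\mathcal D_A$.
If $n^0$ is segregated, then $n(t)\to n^0$ strongly in $L^2(\Omega)$ as $t\to0$.
\end{theorem}

Smooth solutions to \eqref{1.mix} satisfy $\mathcal R(t)=0$, where
$$
  \mathcal R(t)=\int_\Omega\big(h(\Lambda(\rho(t)))-h(\Lambda(\rho^0))\big)dx
  +\int_0^t\int_\Omega\Big(|v|^2-\sum_{i=1}^N\rho_ib_i\cdot v\Big)dxd\tau,
$$
and they conserve $\int_\Omega\mathcal E(\rho)dx$ for every positively homogeneous
$\mathcal E$ of degree one.

\begin{theorem}[Mixtures with external forces]\label{thm.mix}
Let (A1), (A2), (A4), (A5) hold and let $\rho^0\in L^\infty(\Omega;[0,\infty)^N)$.
\begin{enumerate}[\rm(i)]
\item There exists a weak solution to \eqref{1.mix} with datum $\rho^0$.
\item Let $\Lambda$ be real analytic in the relative interior of each face of the unit
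simplex, and let $\eps>0$. Then there is a weak solution such that
$\rho(t)\to\rho^0$ strongly in $L^2(\Omega)$ as $t\to0$ and, for a.e.\ $t$,
\begin{equation}\label{1.eps}
  |\mathcal R(t)|\le\eps t,\qquad
  \bigg|\int_\Omega\big(\mathcal E(\rho(t))-\mathcal E(\rho^0)\big)dx\bigg|\le\eps t
\end{equation}
for all positively homogeneous $1$-Lipschitz functions $\mathcal E$. If $\Lambda$ is
linear, then $\mathcal R=0$. If $\rho^0$ is not segregated, there are infinitely many
such solutions.
\item Suppose that $\rho^0/\Lambda(\rho^0)$ takes finitely many values
$a_1,\ldots,a_J$ outside the vacuum and that $f_j=\sum_ia_{j,i}b_i$ satisfy (A3). This
holds if $\rho^0$ is segregated. Then there is a weak solution with $\mathcal R=0$
a.e.\ that is renormalized in the following sense: For every positively homogeneous
$\mathcal E$, the equation $\pa_t\mathcal E(\rho)+\diver(\mathcal E(\rho)v)=0$ holds
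with datum $\mathcal E(\rho^0)$.
\end{enumerate}
\end{theorem}

Part (ii) covers the linear laws and the laws
$\Lambda(\rho)=(\sum_i(\rho_i/m_i)^\alpha)^{1/\alpha}$ of \cite{DrJu20}. These
solutions converge as $\eps\to0$ to the positive Lipschitz solution, if there is one;
see Section \ref{sec.stab}. Part (iii) gives global solutions to the compressible
Muskat problem with any number of phases and arbitrary measurable initial regions.

Section \ref{sec.model} relates the two models and introduces the relaxed system.
Section \ref{sec.aux} contains auxiliary results. The theorems are proved in Sections
\ref{sec.seg} and \ref{sec.mix}, and Section \ref{sec.open} discusses extensions and
the questions that remain open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Modeling}\label{sec.model}

Choose compositions $a_1,\ldots,a_J\in[0,\infty)^N$ with $\Lambda(a_j)=1$. Let $n$ be
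a segregated weak solution to \eqref{1.drift} with $\gamma(w)=w$ and
$f_j=\sum_ia_{j,i}b_i$, and set $\rho=\sum_jn_ja_j$. Segregation implies that
\begin{equation}\label{2.red}
  \Lambda(\rho)=w,\qquad \mathcal E(\rho)=\sum_jn_j\mathcal E(a_j),\qquad
  n_j\Big(-\na p+\sum_i\rho_ib_i\Big)=n_j(-\na G(w)+wf_j)
\end{equation}
a.e., for every positively homogeneous $\mathcal E$. Hence $\rho$ solves \eqref{1.mix}.

Until the end of Section \ref{sec.seg}, we work with \eqref{1.drift} and fix $A$. Let
$\mathcal F$ be the closed ball of radius $\max_j\|f_j\|_\infty$ in
$L^\infty(Q_T;\R^d)$. With the weak* topology, it is compact and metrizable. A
{\em flow} is a pair $(F,w)$ such that $F\in\mathcal F$, $w\ge0$ is bounded,
$w(0)\le A+1$, $G(w)\in L^2(0,T;H^1(\Omega))$, and
\begin{equation}\label{2.flow}
  \pa_tw+\diver m=0,\qquad v:=-\na G(w)+\gamma(w)F,\qquad
  m:=wv=-\na P(w)+\Gamma(w)F.
\end{equation}
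The relaxed system for a triple $(F,n,R)$ requires that $n\ge0$, that $(F,w)$ with
$w=\sum_jn_j$ is a flow, and that
\begin{equation}\label{2.relax}
  \pa_tn_j+\diver(n_jv+R_j)=0,\qquad \sum_jR_j=0,\qquad n(0)\in\mathcal D_A.
\end{equation}
We write $n=wc$ and $R=\Gamma(w)r$. The triple is {\em consistent} if
$wF=\sum_jn_jf_j$. If it is consistent, segregated, and $R=0$, then $n$ solves
\eqref{1.drift}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Auxiliary results}\label{sec.aux}

\subsection{The parabolic equation}

\begin{lemma}[Flows]\label{lem.flow}
\begin{enumerate}[\rm(i)]
\item Every flow satisfies $w\in C^0([0,T];L^2(\Omega))$,
$\|w\|_\infty+\|v\|_{L^2(Q_T)}\le K$, and
\begin{equation}\label{3.energy}
  \int_\Omega h(w(t))dx=\int_\Omega h(w(0))dx+\int_0^t\int_\Omega v\cdot\na G(w)dxd\tau.
\end{equation}
\item The flows form a compact subset of $\mathcal F\times L^1(Q_T)$, on which $v$ and
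$m$ are weakly continuous with values in $L^2(Q_T)$.
\item If $w\ge a>0$ in a ball $B_{2\varrho}\subset Q_T$, then a H\"older norm of $w$
and the $L^q$ norms of $\na w$, $q<\infty$, on $B_\varrho$ are bounded by constants
that depend on $a$, $\varrho$, $q$ but not on the flow.
\item Every flow has an open set $\mathcal O\subset Q_T$ with
$|\{w>0\}\setminus\mathcal O|=0$ such that the following holds: If flows $(F_k,w_k)$
converge to $(F,w)$, then on each compact subset of $\mathcal O$, the $w_k$ have a
common positive lower bound for large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The chain rule \cite[Lemme 3.3]{Bre73} in $H^1(\Omega)'$ applies to
$\int_\Omega\Phi(w)dx$ if $\Phi$ is convex and $\Phi'(w)\in L^2(0,T;H^1(\Omega))$.
Let $\Phi_q=0$ on $[0,1]$, $\Phi_q''(s)=s^{q-2}$ for $s>1$, and $u=\max\{w,1\}$.
Since $P'(s)\ge s/K$ and $\Gamma(s)\le s^2$ for $s\ge1$,
$$
  \frac{d}{dt}\int_\Omega\Phi_q(w)dx+\frac{1}{Kq^2}\int_\Omega|\na u^{(q+1)/2}|^2dx
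  \le K\int_\Omega u^{q+1}dx,\qquad q\ge2.
$$
The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{3.moser}
  \frac{d}{dt}\int_\Omega\Phi_q(w)dx+\int_\Omega\Phi_q(w)dx
  \le Kq^d\Big(\int_\Omega u^{(q+1)/2}dx\Big)^2.
\end{equation}
For $q=2$, the right-hand side can be replaced by $K(\int_\Omega udx)^3$, which is
controlled by the mass. The iteration of Alikakos \cite{Ali79} along $q=2^i+1$ bounds
$w$. The choice $\Phi'(s)=h'(\max\{s,\eps\})$ and the limit $\eps\to0$ give
\eqref{3.energy} and hence the bound for $v$. Weak continuity in time,
\eqref{3.energy}, and the strict convexity of $h$ imply strong continuity.

(ii) The bounds for $\na G(w_k)$ and $\pa_tw_k$ show that the weak limit of
$w_kG(w_k)$ is the product of the weak limits. Since $G$ is strictly increasing,
$w_k$ converges strongly, and we can pass to the limit in \eqref{2.flow}.

(iii) This follows from the De Giorgi--Nash theorem \cite[Chapter III]{LSU68} and
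the interior $L^q$ estimate for equations in divergence form with continuous
coefficients \cite{Kry07}.

(iv) Let $a>0$. For levels $a'\in[2a,3a]$, the function
$\int_s^\infty(a'-P(\tau))_+d\tau$ is comparable to $(a'-P(s))_+^2$. Thus
$(a'-P(w))_+$ satisfies the Caccioppoli inequalities of the heat equation with a
bounded flux. By De Giorgi's iteration, there is $\eps_0(a)>0$ such that $P(w)\ge2a$
on the concentric half of each parabolic cylinder of radius less than $\eps_0$ on
which the mean of $|P(w)-4a|$ is less than $\eps_0$. This condition is stable under
convergence in $L^1$. Let $\mathcal O$ be the union of all these half cylinders, over
all $a>0$, and apply Lebesgue's differentiation theorem.
\end{proof}

The next lemma shows that $m$ follows the solenoidal part of an oscillating force.

\begin{lemma}[Response to oscillations]\label{lem.resp}
Let flows $(F_k,w_k)$ converge to $(F,w)$, and let $\zeta\in C_c^\infty(\mathcal O)$,
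$\zeta\ge0$. Suppose that $F_k=F+\na\pi_k+u_k+E_k$, where $\pi_k$ is bounded in
$W^{1,\infty}(Q_T)$, $\pi_k\to0$ uniformly, $\diver u_k=0$, and $u_k\wto0$ weakly* in
$L^\infty(Q_T)$. Then, with $K$ independent of $\zeta$,
$$
  \limsup_{k\to\infty}\int\zeta|m_k-m-\Gamma(w)u_k|^2dX
  \le K\limsup_{k\to\infty}\int\zeta|E_k|^2dX.
$$
\end{lemma}

\begin{proof}
Set $\Pi_k=P(w_k)-P(w)-\Gamma(w)\pi_k$. On $\supp\zeta$, we have $\Pi_k\to0$
uniformly, $\na\Pi_k\wto0$ in $L^2$, and
\begin{equation}\label{3.resp}
  m_k-m-\Gamma(w)u_k=-\na\Pi_k+\Gamma(w)E_k+o(1)\quad\mbox{in }L^2.
\end{equation}
Testing \eqref{2.flow} with $\zeta P(w_k)$ shows that
$\int\zeta m_k\cdot\na P(w_k)\to\int\zeta m\cdot\na P(w)$. Testing it with
$\phi\pi_k$, $\phi\in C_c^\infty(Q_T)$, gives
$\int\phi m_k\cdot\na\pi_k=-\int\phi w_k\pa_t\pi_k+o(1)\to0$, so that
$m_k\cdot\na\pi_k\wto0$ in $L^2$. Therefore $\int\zeta(m_k-m)\cdot\na\Pi_k\to0$.
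Moreover,
$\int\zeta\Gamma(w)u_k\cdot\na\Pi_k=-\int\Pi_ku_k\cdot\na(\zeta\Gamma(w))\to0$.
Multiplying \eqref{3.resp} by $\zeta\na\Pi_k$, we find that
$\int\zeta|\na\Pi_k|^2=\int\zeta\Gamma(w)E_k\cdot\na\Pi_k+o(1)$, and the claim follows.
\end{proof}

\subsection{Admissible states}

In this subsection, $f=(f_1,\ldots,f_J)$ consists of pairwise distinct vectors. A
{\em state} is a pair $(c,r)\in\R^J\times\R^{J\times d}$ with $\sum_jc_j=1$ and
$\sum_jr_j=0$. An object is {\em carried by} $I\subset\{1,\ldots,J\}$ if its components
with $j\notin I$ vanish. A {\em splitting} replaces $(c,r)$ by the two end points of
an arc
\begin{equation}\label{3.arc}
  s\mapsto\big(c+s\eta,\ r+\eta\otimes(sb-s^2u)\big),\qquad s_-\le s\le s_+,
\end{equation}
where $s_-\le0\le s_+$, $\eta\in\R^J$, $b,u\in\R^d$, and
\begin{equation}\label{3.u}
  \sum_j\eta_j=0,\qquad |u|^2=u\cdot\Phi,\qquad \Phi:=\sum_j\eta_jf_j.
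\end{equation}
Since $d\ge2$, the condition on $u$ means that $u=\Phi-(\Phi\cdot k)k$ for a unit vector
$k$. Splittings commute with translations in $(c,r)$.

The set $\mathcal B(\Phi)=\{a\in\R^d:J^2|a|^2<a\cdot\Phi\}$ is an open ball with the
origin on its boundary. Let $U_I^0(f)$ consist of the states carried by $I$ with
$c_j>0$ for $j\in I$ and
$$
  r=\sum_{j,l\in I,\ j<l}c_jc_l(e_j-e_l)\otimes a_{jl},\qquad
  a_{jl}\in\mathcal B(f_j-f_l).
$$
This definition does not depend on the numbering of the species. Let $U_I(f)$ be the
set of states that are the root of a finite tree of splittings, carried by $I$, with
all leaves in $U_I^0(f)$. We set $U(f)=\bigcup_IU_I(f)$.

\begin{lemma}[Geometry of $U$]\label{lem.geo}
\begin{enumerate}[\rm(i)]
\item Among the states carried by $I$, the condition $(c,r)\in U_I(f)$ is open in
$(c,r,f)$. All arcs of a tree as above lie in $U_I(f)$.
\item It holds that $|r|^2\le K(1-|c|^2)$ in $U(f)$, where $K$ depends only on $|f|$.
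\item For each state in $U_I(f)$ and each $\eps>0$, the tree can be chosen such that
$1-|c|^2<\eps$ at all leaves.
\item Let $|I|\ge2$, $(\bar c,\bar r)\in U_I(\bar f)$, and $L>0$. Then
$(c,r)\in U(f)$ whenever $(c,r,f)$ is close enough to $(\bar c,\bar r,\bar f)$ and the
state $(c,r)$ satisfies $|r_l|\le Lc_l$ for $l\notin I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The linear map $(a_{jl})\mapsto r$ is onto, so the condition defining $U_I^0$ is
open. If $\eta$, $b$, $k$, $s_\pm$ are kept fixed in each splitting, the leaves depend
continuously on the root and on $f$. A point on an arc can be split along the same arc,
with $b$ replaced by $b-2su$.

(ii) Let $H(c,r)=\sum_{j\in I}(|r_j|^2/c_j-f_j\cdot r_j)$. In $U_I^0$, we have
$$
  \sum_{j\in I}\frac{|r_j|^2}{c_j}\le2\sum_{j<l}c_jc_l|a_{jl}|^2\le\sum_jf_j\cdot r_j,
$$
that is, $H\le0$. Along an arc,
$$
  H=\sum_{j\in I}\frac{|r_j(s)+sc_j(s)u|^2}{c_j(s)}-s^2|u|^2-\sum_jf_j\cdot r_j(s).
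$$
Here $r_j(s)+sc_j(s)u$ is affine in $s$, and by \eqref{3.u} so is the sum of the last
two terms. Hence $H$ is convex along arcs, and $H\le0$ in $U_I$. The Cauchy--Schwarz
inequality gives $|r|^2\le\sum_{j<l}c_jc_l|f_j-f_l|^2$.

(iii) We may start from $(c,r)\in U_I^0$. For $0<\lambda<1$ and a pair $j<l$, write
$(1-\lambda)a_{jl}=\mu^2u$ with $|u|^2=u\cdot(f_j-f_l)$ and $0<\mu<1/J$. The splitting
with
$$
  \eta=e_j-e_l,\qquad b=\mu(c_l-c_j)u,\qquad s_-=-\mu c_j,\qquad s_+=\mu c_l
$$
subtracts $(1-\lambda)c_jc_l\eta\otimes a_{jl}$ from the flux at both end points. We
apply these splittings for all pairs in turn, always with the original $c$ in the
coefficients. The leaves are $(c',\lambda r)$ with $c'\ge c/J$. Splittings with
$b=u=0$ move $c'$ along arbitrary segments. With them, we reach the vertices of the
simplex $\{c_j\ge\eps',\ j\in I\}$, for small $\eps'$. These leaves lie in $U_I^0$ if
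$\lambda\le(\eps')^2$.

(iv) Fix two indices $i,i'\in I$. Set $\eta_l=e_l-e_i$ and
$\mathsf t_l(a,y)=(a\eta_l,a\eta_l\otimes y)$, which represents an amount $a$ of
species $l$ with relative velocity $y$. We claim that for each $\tau>0$, there is
$M\in\N$ with the following property: If $l\notin I$, $|y|\le2L+1$, and $a\ge0$ is
small, then $\mathsf t_l(a,y)$ is the root of a tree with leaves
\begin{equation}\label{3.steer}
  \mathsf t_l(a',0)+z,\qquad 0\le a'\le4^Ma,\quad |z|\le\tau,\quad
  z\mbox{ carried by }I.
\end{equation}

For even $M$, write $y$ as a sum of $M$ nonzero vectors $u$ with $|u|\le K/M$ and
$|u\cdot(f_{i'}-f_i)|\ge\frac12|u||f_{i'}-f_i|$. For such a vector, there is
$\lambda=O(|u|+a)$ such that $\eta=\lambda\eta_{i'}+a\eta_l$ satisfies \eqref{3.u}. We
split with $b=y-u$ and $s_\pm=\pm1$. The $\eta_l$-part of the arc is
$\mathsf t_l((1+s)a,y-su)$. The end point $s=-1$ contains no species $l$ and is kept as
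a leaf. We split the other end point with $\eta=-\lambda\eta_{i'}+2a\eta_l$, the same
$b$, $s_\pm=\pm1$, and no quadratic term. Again $s=-1$ gives a leaf without species
$l$, while $s=1$ gives
$$
  \mathsf t_l(4a,y-u)-(0,\lambda\eta_{i'}\otimes u).
$$
After $M$ such cycles, the relative velocity is zero. At every leaf,
$|z|\le K(1/M+4^Ma)$, which proves the claim.

Now let $I'$ be the support of $c$, and let
$r^*=\eps\sum(e_j-e_l)\otimes(f_j-f_l)$, summed over $j<l$ in $I'$, where
$0<\eps\ll\min_{j\in I'}c_j^2$. We decompose
$$
  (c,r)=z_I+(0,r^*)+\sum_{l\in I'\setminus I}
  \big(\mathsf t_l(c_l/2,0)+\mathsf t_l(c_l/2,y_l)\big),\qquad
  y_l=2(r_l-r_l^*)/c_l.
$$
Then $|y_l|\le2L+1$, and $z_I$ is carried by $I$ and close to $(\bar c,\bar r)$. We apply
\eqref{3.steer} to each $\mathsf t_l(c_l/2,y_l)$ in turn, and then the tree of
$(\bar c,\bar r)$. If $\tau$ is small, each leaf has the form
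$z+(0,r^*)+\sum_l\mathsf t_l(a_l,0)$, where $z$ is close to a leaf of the tree of
$(\bar c,\bar r)$ and the $a_l\ge c_l/2$ are small. Such a state lies in
$U_{I'}^0(f)$: The pairs in $I$ are covered by openness, and the other pairs by the
choice of $\eps$.
\end{proof}

\subsection{Oscillations and correctors}

Let $D\subset(0,1)^d$ be a smooth domain and $Z=D\times(0,1)$. A {\em packet} carried
by $I$ is a continuous, piecewise affine path
$$
  [0,1]\ni s\mapsto(\psi^s,\mathsf j^s)\in C_c^\infty(Z;\R^J\times\R^{J\times d})
$$
that vanishes at $s=0$, is carried by $I$, has zero sum over the species, and
satisfies $\pa_t\Delta\psi^s+\diver\mathsf j^s=0$. Given constants
$\omega=(w,m,f,c,r)$, we set
\begin{equation}\label{3.packet}
\begin{aligned}
  c^s&=\Delta\psi^s, &\qquad \pi^s&=\sum_jf_j\cdot\na\psi_j^s,\\
  u^s&=\sum_jc_j^sf_j-\na\pi^s, &
  R^s&=w\mathsf j^s-c^s\otimes(m+\Gamma(w)u^s).
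\end{aligned}
\end{equation}
Then $\diver u^s=0$, and $c^s$, $u^s$ have zero spatial mean at each time.

\begin{lemma}[Packets]\label{lem.packet}
Let $w>0$, $(c,r)\in U_I(f)$, and $\eps>0$. There is a packet carried by $I$ such that
$(c+c^s,r+R^s/\Gamma(w))\in U_I(f)$ in $Z$ for all $s$, and $1-|c+c^1|^2<\eps$ outside
a subset of $Z$ of measure $\eps$.
\end{lemma}

\begin{proof}
Take the tree from Lemma \ref{lem.geo} (iii). We realize its generations one after the
other. Suppose that on a small cube, the packet built so far has nearly constant values
$c^*$, $u^*$, and that the state is close to a node which is split by \eqref{3.arc}.
Let $k$ be the corresponding unit vector, and define $\mathsf j^*$ by
$$
  \frac{w\mathsf j^*-\eta\otimes m}{\Gamma(w)}=\eta\otimes(b+u^*)+c^*\otimes u.
$$
Since $u\cdot k=0$, we have $\mathsf j^*k=\lambda\eta$ for some $\lambda\in\R$. Let
$\zeta$ be a cutoff function for the cube. Let $H$ be smooth and periodic, with $H''$
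taking values in $[s_-,s_+]$ and lying near $\{s_-,s_+\}$ on most of the period. With
$\theta=(k\cdot x-\lambda t)/\delta$, we add
$$
  \psi_j=\delta^2\zeta H(\theta)\eta_j,\qquad
  \mathsf j_j=-\na\pa_t\psi_j+\diver\big(\delta\zeta H'(\theta)
  (\mathsf j_j^*\otimes k-k\otimes\mathsf j_j^*)\big).
$$
The linear constraint is preserved, and $(c^s,u^s,\mathsf j^s)$ changes by
$\zeta H''(\theta)(\eta,u,\mathsf j^*)+O(\delta)$. By the choice of $\mathsf j^*$, the
state moves to the point of the arc with parameter $\zeta H''(\theta)$, up to an
arbitrarily small error. The same holds if the increment is multiplied by a factor in
$[0,1]$. By Lemma \ref{lem.geo} (i), the state stays in $U_I(f)$. For each generation,
we use disjoint cubes that cover most of $Z$, and we switch the increments on linearly
in a separate subinterval of $s$.
\end{proof}

The packets will be inserted into flows that are rough in space and time. The error
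is removed with the following operator. Let $q=d+3$, and let $L^q_0(Z)$ be the space of
$L^q$ functions with zero mean. For $\mu\ge1$, we use on it the equivalent norm
$$
  \|\varphi\|_\mu=\|\varphi\|_{L^q(Z)}
  +\mu^{1-1/q}\sup_{0<t<1}\Big|\int_0^t\int_D\varphi\,dxd\tau\Big|.
$$

\begin{lemma}[Corrector]\label{lem.corr}
For each $\mu\ge1$, there is a compact linear map $\varphi\mapsto(C,S)$ from
$L_0^q(Z)$ to $C^0([0,1];C^1(\overline D))\times C^0(\overline Z;\R^d)$ such that
$$
  \pa_tC+\diver S=\varphi\ \mbox{ in }Z,\qquad C=0\ \mbox{ on }\pa Z,\qquad
  S\cdot\nu=0\ \mbox{ on }\pa D,
$$
where $\nu$ is the exterior normal. With $K$ independent of $\mu$,
$$
  \|C\|_\infty+\|\na C\|_\infty\le K\mu^{1/q-1}\|\varphi\|_\mu,\qquad
  \|S\|_\infty\le K\mu^{1/q}\|\varphi\|_{L^q},\qquad
  \|\pa_tC\|_{L^q}\le K_\mu\|\varphi\|_{L^q}.
$$
\end{lemma}

\begin{proof}
Solve $\pa_tC^\pm\mp\mu\Delta C^\pm=\varphi$ with zero Dirichlet data and
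$C^+(0)=C^-(1)=0$. Let $0<\alpha<1/q$. The norm of the Dirichlet heat semigroup from
$L^q(D)$ to $C^{1+\alpha}(\overline D)$ is at most $Kt^{-(1+\alpha+d/q)/2}e^{-t/K}$,
which lies in $L^{q/(q-1)}(0,\infty)$. Thus
$$
  \sup_t\|C^\pm(t)\|_{C^{1+\alpha}}\le K\mu^{1/q-1}\|\varphi\|_{L^q}.
$$
By maximal regularity, $C^\pm\in W_q^{2,1}(Z)$, and this space embeds compactly into
$C^0([0,1];C^{1+\alpha}(\overline D))$. The functions $C^*=(1-t)C^++tC^-$ and
$S^*=\mu\na(tC^--(1-t)C^+)$ satisfy $\pa_tC^*+\diver S^*=\varphi+C^--C^+$. Set
$$
  a(t)=\int_0^t\int_D\varphi-\int_DC^*(t),\qquad\mbox{so that}\quad
  a'=\int_{\pa D}S^*\cdot\nu-\int_D(C^--C^+)
$$
and $a(0)=a(1)=0$. Fix $\zeta\in C_c^\infty(D)$ with integral one. The Neumann problem
$$
  \Delta\phi=C^--C^++a'\zeta\ \mbox{ in }D,\qquad
  \na\phi\cdot\nu=S^*\cdot\nu\ \mbox{ on }\pa D
$$
is solvable for each $t$. By the $C^{1+\alpha}$ estimate for this problem,
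$C=C^*+a\zeta$ and $S=S^*-\na\phi$ have the stated properties.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.seg}}\label{sec.seg}

Let $\mathbb S=\mathcal F\times L^1(Q_T;\R^J\times\R^{J\times d})$. A {\em family} is a
compact metric space $Y$ together with a continuous map $y\mapsto(F,n,R)\in\mathbb S$
into the solutions of the relaxed system, such that the following holds.

\begin{enumerate}[({F}1)]
\item There is $L>0$ such that, for all members, $(c,r)\in U(f)$ and $|r_j|\le Lc_j$
a.e.\ in $\{w>0\}$, and $R=0$ a.e.\ in $\{w=0\}$.
\item For each $y\in Y$, a.e.\ $X\in\{w>0\}$, and each $\tau>0$, there are
neighborhoods $V$ of $y$ and $B$ of $X$ such that all members $(F',n',R')$ in $V$
satisfy $|(n',R')-(n,R)(X)|\le\tau$ a.e.\ in $B$.
\item For each $n^0\in\mathcal D_A$, each $M\ge0$, and each continuous
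$\Psi:Y\times[0,1]^M\to\mathcal F\times[0,1]^M$, there is $(y,s)$ such that the member
$y$ has datum $n^0$ and $\Psi(y,s)=(F,s)$.
\end{enumerate}

Every family has a consistent member for each datum. Indeed, apply (F3) with
$\Psi(y)=\sum_jn_jf_j/(w+\eps)$ and let $\eps\to0$. The consistent members form a
closed set. We denote the set of their densities $n$ by $\mathcal X(Y)$.

We will use Dugundji's theorem \cite{Dug51}: A continuous map from a closed subset of a
metric space into a convex subset of a locally convex space has a continuous extension
with values in the same convex set.

\begin{proposition}[Initial family]\label{prop.base}
There exists a family.
\end{proposition}

\begin{proof}
{\em Step 1: Approximate system.}
Fix $n^0\in\mathcal D_A$, $0<\delta<1$, and $F\in\mathcal F$. Let $\varphi_\delta$ be
a spatial mollifier, and set
$F_\delta=\varphi_\delta*(F1_{\{\dist(x,\pa\Omega)>2\delta\}})$. There is exactly one
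flow $(F_\delta,\hat w)$ that is bounded away from zero and has the datum
$\sum_jn_j^0+\delta$. Indeed, $\diver F_\delta$ is bounded, so comparison with spatially
constant functions gives local existence and $\hat w\ge\delta e^{-K_\delta t}$, and
Lemma \ref{lem.flow} (i) allows continuation. Uniqueness follows from the
$H^1(\Omega)'$ estimate for the difference of two solutions. By Lemma \ref{lem.flow}
(ii), $\hat w$ depends continuously on $F$.

We extend $\hat w$ and its flux $\hat m$ by zero to a large torus containing $\Omega$
and define
$$
  w_\delta=\varphi_\delta*\hat w+\delta,\qquad
  w_\delta v_\delta=\varphi_\delta*\hat m+\delta\na w_\delta.
$$
Then $v_\delta$ is bounded and
$\pa_tw_\delta+\diver(w_\delta v_\delta)=\delta\Delta w_\delta$. Given measurable fields
$u_j$ with $|u_j|\le2J$, we solve on the torus the linear problems
\begin{equation}\label{4.visc}
  \pa_tn_j+\diver(n_j(v_\delta+u_j))=\delta\Delta n_j,\qquad
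  n_j(0)=\varphi_\delta*\big((n_j^0+\delta/J)1_\Omega\big)+\delta/J.
\end{equation}
The solutions are positive and H\"older continuous. In the uniform norm, they depend
continuously on $(F,u)$ with the weak* topology.

Next, we define the relative fluxes. Set
$$
  2\sigma=1-\frac{1}{20d},\qquad \mathcal A(z)=z\big(|z|^{-d-2\sigma}-|z|^{-d}\big)_+,
  \qquad \mathcal L\phi(x)=\int_{|z|<1}\frac{\phi(x)-\phi(x+z)}{|z|^{d+2\sigma}}dz.
$$
Then $\mathcal A\in L^1(\R^d)$ and $\diver(\mathcal A*\phi)=2\sigma\mathcal L\phi$. By
(A3), $Q_T$ is covered, up to a null set, by countably many disjoint open cubes
$\mathcal Q\Subset Q_T$ with the following property: There are a unit vector $g$ and a
numbering of the species, both depending on $\mathcal Q$, such that
$(f_j-f_l)\cdot g>0$ on $\overline{\mathcal Q}$ for $j<l$. In such a cube, let
$$
  W_j=\sum_{l\ge j}n_l,\qquad \theta_j=\frac{n_j}{W_j},\qquad
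  \beta_j=\kappa\underline W_j^2,\qquad \xi_j=\mathcal A*(\beta_j\theta_j),
$$
where $\underline W_j$ is the largest $1$-Lipschitz function of $X$ below
$\min\{W_j,1\}1_{\mathcal Q}$. We put
\begin{equation}\label{4.R}
  R=\sum_{j<l}\frac{\beta_jn_jn_l}{W_j^2}(e_j-e_l)\otimes(g+\xi_j)
  \quad\mbox{in }\mathcal Q,
\end{equation}
and $R=0$ outside the cubes. Let $K_0$ bound $w^2/\Gamma(w)$ for all flows. The number
$\kappa\in(0,1)$ depends on $\mathcal Q$. It is so small that
$\kappa\|\mathcal A\|_{L^1}\le1$ and, on $\overline{\mathcal Q}$,
\begin{equation}\label{4.kappa}
  \lambda(g+\xi)\in\mathcal B(f_j-f_l)\quad\mbox{for }j<l,\quad
  0<\lambda\le K_0\kappa,\quad|\xi|\le\kappa\|\mathcal A\|_{L^1}.
\end{equation}
Note that $|R_j|\le2Jn_j$. If $u_j=R_j/n_j$ for all $j$, we call $(F,n,R)$ a
{\em $\delta$-solution}. In this case, $\sum_jn_j=w_\delta$ by uniqueness.

{\em Step 2: Local estimate.}
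Consider a sequence of $\delta$-solutions with $\delta\to0$ and arbitrary data in
$\mathcal D_A$, such that $(F,n)$ converges weakly*. Limits are marked by a bar. By
Lemma \ref{lem.flow}, $(\bar F,\bar w)$ is a flow and $w_\delta\to\bar w1_\Omega$ in
$L^1$. Locally in the set $\mathcal O$ of the limit flow, this convergence is uniform,
and $v_\delta$, $\na w_\delta$ are bounded in every $L^q$ with $q<\infty$.

Fix $\mathcal Q$ and $j<J$, and omit the index $j$. With
$V=v_\delta-\sum_{i<j}\beta_in_iW_i^{-2}(g+\xi_i)$, the equations in $\mathcal Q$ read
$$
  \pa_tW+\diver(WV)=\delta\Delta W,\qquad
  \pa_t(W\theta)+\diver\big(W\theta V+\beta\theta(1-\theta)(g+\xi)\big)
  =\delta\Delta(W\theta).
$$
The difference $V-v_\delta$ is bounded. If $\phi$ is convex and
$\Theta'=\theta(1-\theta)\phi''$, the chain rule yields
\begin{equation}\label{4.ent}
  \pa_t(W\phi)+\diver\big(W\phi V+\beta\theta(1-\theta)\phi'(g+\xi)\big)
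  -\delta\Delta(W\phi)\le\beta(g+\xi)\cdot\na\Theta,
\end{equation}
where $\phi$, $\phi'$, and $\Theta$ are evaluated at $\theta$. We use two choices. The
first is $\phi=1+\theta\log\theta+(1-\theta)\log(1-\theta)$ with $\Theta=\theta$. The
second is $\phi=\frac12(\theta-a)_\pm^2$ with $\Theta(a)=0$. In both cases,
$0\le\Theta'\le1$.

We test \eqref{4.ent} with a cutoff function $\zeta$ and integrate by parts on the
right-hand side. Since $2\sigma<1$ and $\beta$ is Lipschitz,
$|\diver\xi-2\sigma\beta\mathcal L\theta|\le K$. Symmetrization gives, for
$\chi=\zeta\beta^2$,
\begin{align*}
  \int\chi\Theta\mathcal L\theta\,dx
  &\ge\frac12\iint_{|x-x'|<1}\min\{\chi(x),\chi(x')\}
  \frac{|\Theta(\theta(x))-\Theta(\theta(x'))|^2}{|x-x'|^{d+2\sigma}}dxdx'\\
  &\phantom{xx}-K\|\na\chi\|_\infty\int_{\{\chi>0\}}|\Theta|dx.
\end{align*}
Let $Z_\varrho=B_\varrho(x_0)\times(t_0-\varrho,t_0+\varrho)\Subset\mathcal Q$,
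$\varrho<1/2$, be a cylinder on which $W$ and $\beta$ have a positive lower bound. It
follows that for $\varrho'<\varrho$,
\begin{equation}\label{4.cacc}
\begin{aligned}
  \sup_{|t-t_0|<\varrho'}\int_{B_{\varrho'}}\phi\,dx
  &+\int_{t_0-\varrho'}^{t_0+\varrho'}[\Theta]_{H^\sigma(B_{\varrho'})}^2dt\\
  &\le K\int_{Z_\varrho\cap\{\phi>0\}}
  \Big(\frac{1+|V|}{\varrho-\varrho'}+\frac{\delta}{(\varrho-\varrho')^2}\Big)dX.
\end{aligned}
\end{equation}

{\em Step 3: Continuous convergence.}
We say that a sequence converges {\em continuously} at $X_0$ if its values at any points
tending to $X_0$ converge to the Lebesgue value of the limit at $X_0$. We claim that
$W_j$ converges continuously on a set $\mathcal G_j$ that has full measure in
$\mathcal Q\cap\mathcal O$ and depends only on $\bar n$. This is true for $j=1$. Suppose
that it holds for $j$, and let $X_0\in\mathcal G_j$. If $\overline W_j(X_0)=0$, then
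$W_{j+1}\le W_j$ converges continuously to zero at $X_0$.

Otherwise, $W_i$ and $\beta_i$, $i\le j$, are eventually bounded from below near $X_0$.
By \eqref{4.cacc} with $\Theta=\theta$, the functions $\theta_1,\ldots,\theta_j$ are
bounded in $L^2_tH^\sigma_x$ near $X_0$. The same follows for
$W_{i+1}=w_\delta\prod_{l\le i}(1-\theta_l)$, $0\le i\le j$, whose time derivatives are
locally bounded in $L^2_tH^{-2}_x$. As $\sigma/(2+\sigma)>1/6$, interpolation bounds
$W_j$ and $W_{j+1}$ in $H^{1/6}$ with respect to $X$. Thus, near $X_0$, the fraction
$\theta=1-W_{j+1}/W_j$ converges strongly in $L^2$, and $\bar\theta\in H^{1/6}$. By
Fubini's theorem in the Gagliardo seminorm, a.e.\ such point $X_0$ satisfies
\begin{equation}\label{4.decay}
  \frac{1}{|Z_\varrho|}\int_{Z_\varrho}|\bar\theta-\bar\theta(X_0)|^2dX
  =O(\varrho^{1/3})\quad\mbox{as }\varrho\to0.
\end{equation}
Let $\mathcal G_{j+1}$ consist of the points of $\mathcal G_j$ at which
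$\overline W_j=0$ or \eqref{4.decay} holds.

Assume \eqref{4.decay}, and let $\tau>0$ satisfy $\bar\theta(X_0)+2\tau<1$. We use the
radii $\varrho_i=(1+2^{-i})\varrho/2$, the levels $a_i=\bar\theta(X_0)+(2-2^{-i})\tau$,
and
$$
  \mathsf y_i=|Z_\varrho|^{-1}|Z_{\varrho_i}\cap\{\theta>a_i\}|.
$$
We apply \eqref{4.cacc} with $\phi=\frac12(\theta-a_i)_+^2$ and $\delta\le\varrho$. Here
$\Theta^2\le2\phi$, and $\Theta\ge2^{-i}/K$ on $\{\theta>a_{i+1}\}$. We rescale
$Z_\varrho$ to unit size, use the embedding
$L^\infty_tL^2_x\cap L^2_tH^\sigma_x\subset L^{2\lambda}$ with $\lambda=1+2\sigma/d$, and
estimate $V$ in $L^{q_*}$ with $q_*=20d(d+1)$. Since
$1-2\sigma+(d+1)/q_*=1/(10d)$, this gives
$$
  \mathsf y_{i+1}^{1/\lambda}\le K16^i\varrho^{-1/(10d)}\mathsf y_i^{1-1/q_*},
$$
with $K$ independent of $\varrho$, $\delta$, and $i$. We have $\lambda\le3/2$ and
$\lambda(1-1/q_*)\ge1+1/(2d)$. Therefore $\mathsf y_i\to0$ if
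$\mathsf y_0\le\varrho^{3/10}/K$. By \eqref{4.decay} and strong convergence, this
condition eventually holds, once $\varrho$ is fixed small enough. Then
$\theta\le\bar\theta(X_0)+2\tau$ in $Z_{\varrho/2}$. If $\bar\theta(X_0)=1$, this bound
is trivial. The lower bound is proved in the same way, which completes the induction.

{\em Step 4: The limit $\delta\to0$.}
Along a subsequence, $\beta_j\to\bar\beta_j$ uniformly, where
$\bar\beta_j\le\kappa\overline W_j^2$ a.e. By Step 3, $\bar\beta_j>0$ a.e.\ in
$\mathcal Q\cap\{\overline W_j>0\}$. The product $\beta_j\theta_j$ converges continuously
on $\mathcal G_J$. It also does so at the Lebesgue points of $\bar w$ with value zero,
because $\bar\beta_j$ vanishes there. For a.e.\ $t$, these points have full measure in
the time slice of $\mathcal Q$. By dominated convergence, $\xi_j$ converges
continuously at all points of such a slice. Consequently, $(n,R)$ converges in
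$L^1(Q_T)$, and it converges continuously on a subset of $\{\bar w>0\}$ that has full
measure and depends only on $\bar n$. Formulas \eqref{4.R} and \eqref{4.kappa} show
that the limit satisfies (F1) with $L=2K_0$.

On compact subsets of $\mathcal O$, we have $n_jv_\delta\wto\bar n_j\bar v$. Moreover,
$|n_jv_\delta|\le\varphi_\delta*|\hat m|+\delta|\na w_\delta|$. The last term tends to
zero in $L^1$, since $\hat w$ converges strongly. The integral of the first term over
a set $E$ is at most $K(\int_E\varphi_\delta*\hat w^2)^{1/2}$. This is eventually small
if $E$ is the complement of a large compact subset of $\mathcal O$. Hence the limit
solves \eqref{2.relax}.

{\em Step 5: The family.}
Let $Y\subset\mathbb S$ be the set of all limits of $\delta$-solutions as $\delta\to0$.
It is compact by Step 4 and a diagonal argument. Suppose that (F2) fails for some
member at a point $X$ of the set of continuous convergence from Step 4. Then another
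diagonal argument gives $\delta$-solutions that converge to this member, but for which
no subsequence converges continuously at $X$. This contradicts Step 4.

To prove (F3), extend $\Psi$ to $\mathbb S\times[0,1]^M$. For fixed $\delta$ and $n^0$,
the map
$$
  (F,s,u)\mapsto\big(\Psi((F,n,R),s),(R_j/n_j)_j\big),
$$
with $n$ and $R$ given by \eqref{4.visc} and \eqref{4.R}, is a weakly* continuous
self-map of a compact convex set. It has a fixed point by the Schauder--Tychonoff
theorem. The limit $\delta\to0$ gives (F3).
\end{proof}

Let $\mathcal K$ be the set of all $n\ge0$ whose sum $w$ belongs to some flow, with the
weak* topology of $L^\infty(Q_T;\R^J)$. By Lemma \ref{lem.flow}, $\mathcal K$ is compact
and metrizable, and $n\mapsto w$ is continuous from $\mathcal K$ to $L^2(Q_T)$. Hence
$$
  \mathcal I(n)=\int_{Q_T}(w^2-|n|^2)dX=\int_{Q_T}w^2(1-|c|^2)dX\ge0
$$
is upper semicontinuous on $\mathcal K$. It vanishes exactly for segregated $n$.

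\begin{proposition}[Improvement of a family]\label{prop.step}
Let $Y$ be a family, $\mathcal N$ a neighborhood of $\mathcal X(Y)$ in $\mathcal K$, and
$\eps>0$. Then there is a family $Y'$ such that $\mathcal X(Y')\subset\mathcal N$ and
$\mathcal I\le K_1\eps$ on $\mathcal X(Y')$, where $K_1$ does not depend on $Y$,
$\mathcal N$, and $\eps$.
\end{proposition}

\begin{proof}
We fix $D$ with $|D|>1-\eps$. The parameters below are chosen in the order $\tau$,
$\ell_0$, $H$, $\mu$, $\ell$.

{\em Step 1: A finite list of packets.}
For each constant $\bar\omega=(\bar w,\bar m,\bar f,\bar c,\bar r)$ with $\bar w>0$,
pairwise distinct $\bar f_j$, and $(\bar c,\bar r)\in U_I(\bar f)$ for some $I$, choose
a packet as in Lemma \ref{lem.packet}. If $|I|=1$, it is zero, and we set
$\bar\tau=\eps$. If $|I|\ge2$, the states attained by the packet form a compact subset
of $U_I(\bar f)$. By Lemma \ref{lem.geo} (iv), there is $\bar\tau\in(0,\eps]$ such that
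\begin{equation}\label{4.safe}
  (c',r'):=\Big(c+c^s+C,\ r+\frac{R^s+w^*S}{\Gamma(w)}\Big)\in U(f),\qquad
  c_j'\ge\bar\tau\ \mbox{ for }j\in I,
\end{equation}
for all $s\in[0,1]$, under the following conditions:
\begin{itemize}
\item $R^s$ is computed from constants $\omega^*=(w^*,\ldots)$ with
$|\omega^*-\bar\omega|\le\bar\tau$;
\item $(c,r)$ is a state with $|r_j|\le Lc_j$, and $(w,f,c,r)$ is within $2\bar\tau$ of
$(\bar w,\bar f,\bar c,\bar r)$;
\item $C$ and $S$ are carried by $I$, have zero sum, and satisfy $|C|,|S|\le\bar\tau$.
\end{itemize}

Let $(\phi_\alpha)$ be a countable smooth partition of unity on the union of the balls
$B_{\bar\tau}(\bar\omega)$. Each $\phi_\alpha$ has compact support in one of these
balls, and we associate the packet of this ball with $\alpha$. For $y\in Y$, write
$\omega_y=(w,m,f,c,r)$. If consistent members $y_k$ converge to $y$, then
$\omega_{y_k}\to\omega_y$ in measure on $\{w>0\}$, by Lemma \ref{lem.resp} with
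$\pi_k=0$ and $u_k=0$. Dini's theorem gives $M_0$ such that
\begin{equation}\label{4.list}
  \int_{\{w>0\}}w\Big(1-\sum_{\alpha\le M_0}\phi_\alpha(\omega_y)\Big)dX\le\eps
  \quad\mbox{for all consistent }y.
\end{equation}
From now on, $\alpha\le M_0$, and $\tau$ is the smallest of the corresponding radii.

{\em Step 2: Cells with small oscillation.}
By (F2) and compactness, there are a finite open cover $(V_i)$ of $Y$, compact sets
$K_i\subset Q_T$, and $\ell_0>0$ with the following properties. Each member in $V_i$
satisfies $\int_{Q_T\setminus K_i}w\le\eps/2$. For $X\in K_i$, the ball $B_{2\ell_0}(X)$
lies in $Q_T$, and on this ball, each such member has $w\ge\ell_0$ and an essential
oscillation of $(w,f,c,r)$ of at most $\tau$. Let $(\lambda_i)$ be a partition of unity
on $Y$ with $\supp\lambda_i\subset V_i$.

We cover $Q_T$ by a grid of cubes $Q$ of side $\ell<\ell_0/(d+1)$, called cells, and set
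$$
  \chi_Q(y)=\min\Big\{1,\ 2\sum_{i:\,K_i\cap Q\neq\emptyset}\lambda_i(y)\Big\}.
$$
By Markov's inequality, for every member,
\begin{equation}\label{4.markov}
  \sum_{Q:\,\chi_Q(y)<1}\int_{Q\cap Q_T}w\,dX\le\eps.
\end{equation}
For $y\in\supp\chi_Q$, the bounds of Lemma \ref{lem.flow} (iii) hold on a ball of radius
$\ell_0$ containing $Q$. In particular, $\osc_Qw\to0$ uniformly as $\ell\to0$. The mean
$\omega_Q=(w_Q,m_Q,\ldots)$ of $\omega_y$ over $Q$ is continuous on $\supp\chi_Q$.

{\em Step 3: Selection of a packet.}
The selection has to be continuous in $y$, while most cells should receive a complete
packet. For a large integer $H$, we label the cells with numbers
$\lambda_Q\in\{1/H,2/H,\ldots,1\}$, cyclically along the $x_1$-direction. Let
$I_\alpha(\omega)\subset(0,1)$ be the open interval from
$\sum_{\alpha'<\alpha}\phi_{\alpha'}(\omega)$ to
$\sum_{\alpha'\le\alpha}\phi_{\alpha'}(\omega)$. The functions
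$$
  a_{Q,\alpha}(y)=\chi_Q(y)\min\big\{1,\
  H\dist(\lambda_Q,\R\setminus I_\alpha(\omega_Q))\big\}
$$
are continuous on $Y$. For given $Q$ and $y$, at most one of them is positive, and then
$\phi_\alpha(\omega_Q)>0$.

{\em Step 4: Correction.}
Fix $Q$ and $\alpha$, and let $(y,s)$ lie in the compact set
$\mathcal C=\supp a_{Q,\alpha}\times[0,1]$. We rescale $Q$ to the unit cube, which
leaves the continuity equations unchanged. We compute \eqref{3.packet} from the packet
$\alpha$ and the constants $\omega_Q$. By \eqref{2.flow}, the error caused by the packet
is
\begin{align*}
  E&:=\pa_t(wc^s)+\diver(c^s\otimes m+R^s)=(w-w_Q)\pa_tc^s+(\tilde m\cdot\na)c^s,\\
  \tilde m&:=m-m_Q-\Gamma(w_Q)u^s.
\end{align*}
Its components lie in $L_0^q(Z)$. We look for $\varphi$ such that the functions $(C,S)$
of Lemma \ref{lem.corr}, taken componentwise, satisfy
\begin{equation}\label{4.corr}
  \pa_t(wC)+\diver(C\otimes m+w_QS)=-E.
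\end{equation}
This equation reads
$$
  (1+\mathcal T)\varphi=-\frac{E}{w_Q},\qquad
  \mathcal T\varphi:=\Big(\frac{w}{w_Q}-1\Big)\pa_tC+\frac{m}{w_Q}\cdot\na C.
$$
Using \eqref{2.flow} again, we find that
\begin{equation}\label{4.means}
  \int_0^t\int_D\mathcal T\varphi=\int_D\Big(\frac{w(t)}{w_Q}-1\Big)C(t),\qquad
  \int_0^t\int_DE=\int_D(w(t)-w_Q)c^s(t).
\end{equation}
In particular, $\mathcal T$ maps $L_0^q(Z)$ into itself. We define
\begin{align*}
  \mathcal C^0&=\{(y,s)\in\mathcal C:1+\mathcal T\mbox{ is invertible},\
  \|C\|_\infty<1/\mu,\ \|S\|_\infty<\tau\},\\
  \mathcal C^1&=\{(y,s)\in\mathcal C:\|\tilde m\|_{L^q((0,1)^{d+1})}\le\mu^{-5/(4q)}\}.
\end{align*}
The set $\mathcal C^1$ is closed, since $\tilde m$ is weakly continuous in $(y,s)$. We
claim that for large $\mu>1/\tau$ and then small $\ell$, the set $\mathcal C^0$ is open in
$\mathcal C$ and contains $\mathcal C^1$, and that $(C,S)$ is continuous on
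$\mathcal C^0$ in the uniform norm.

On $\mathcal C^1$, the rescaled $L^q$ norm of $m$ is bounded independently of $\mu$ and
$\ell$. Lemma \ref{lem.corr} and \eqref{4.means} yield
$$
  \|\mathcal T\varphi\|_\mu\le(K_\mu\osc_Qw+K\mu^{1/q-1})\|\varphi\|_\mu,\qquad
  \|E\|_\mu\le K\mu^{-5/(4q)}+K_\mu\osc_Qw.
$$
For large $\mu$ and small $\ell$, the Neumann series converges and
$\|\varphi\|_\mu\le K\mu^{-5/(4q)}$. Then $\|C\|_\infty\le K\mu^{-1-1/(4q)}$ and
$\|S\|_\infty\le K\mu^{-1/(4q)}$, so that $\mathcal C^1\subset\mathcal C^0$.

Let $\mathcal T_1$ and $\mathcal T_2$ be the two terms of $\mathcal T$, each with its mean
subtracted. For small $\ell$, the $L^q$ operator norm of $\mathcal T_1$ is at most $1/2$
on all of $\mathcal C$, and $\mathcal T_2$ is compact. Thus $1+\mathcal T$ is Fredholm
of index zero. If $y_k\to y$ and $\varphi_k\wto\varphi$, then $\na C_k\to\na C$
uniformly. Hence $\mathcal T(y_k)\varphi_k\wto\mathcal T(y)\varphi$, and
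$\mathcal T_2(y_k)\varphi_k\to0$ strongly if $\varphi=0$. Now let $1+\mathcal T(y)$ be
invertible. If $\|\varphi_k\|_{L^q}=1$ and $(1+\mathcal T(y_k))\varphi_k\to0$, then
$\varphi_k\wto0$ and $(1+\mathcal T_1(y_k))\varphi_k\to0$, which is impossible. So the
inverses exist and are bounded near $y$. The solution $\varphi$ is then weakly
continuous in $(y,s)$, and $(C,S)$ is continuous by compactness. This proves the claim.

By Urysohn's lemma, there is a continuous $\chi_{Q,\alpha}:\mathcal C\to[0,1]$ that
equals one on $\mathcal C^1$ and has its support in $\mathcal C^0$.

{\em Step 5: The new family.}
Let $Y'$ consist of the pairs $(y,s)$, where $y\in Y$ and $s=(s_{Q,\alpha})$ has entries
in $[0,1]$, such that
\begin{equation}\label{4.s}
  s_{Q,\alpha}=a_{Q,\alpha}(y)\chi_{Q,\alpha}(y,s_{Q,\alpha})
  \quad\mbox{for all }Q,\ \alpha.
\end{equation}
The right-hand side, extended by zero outside $\mathcal C$, is continuous. Hence $Y'$ is
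compact. If $s_{Q,\alpha}>0$, we use the packet $\alpha$ with the parameter
$s_{Q,\alpha}$ and set, in the copy of $Z$ in $Q$,
$$
  n'=n+w(c^s+C),\qquad R'=R+R^s+w_QS.
$$
Elsewhere, $(n',R')=(n,R)$. The flow $(F,w)$ and the datum are not changed. By
\eqref{4.corr} and the boundary conditions for $(C,S)$, the triple $(F,n',R')$ solves
the relaxed system.

By linearity, $C$ and $S$ are carried by the index set $I$ of the packet and have zero
sum. In particular, nothing changes if $|I|=1$. Property (F1) follows from
\eqref{4.safe} and Lemma \ref{lem.geo} (ii), with a larger $L$. The perturbation
depends continuously on $(y,s)\in Y'$ in the uniform norm, because it vanishes at
$s_{Q,\alpha}=0$ and $\supp\chi_{Q,\alpha}\subset\mathcal C^0$. It is continuous in $X$
off the boundaries of the copies of $Z$. This gives (F2). For (F3), we extend a given
map $\Psi$ to all pairs $(y,s)$, append the right-hand sides of \eqref{4.s} as further
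components, and use (F3) for $Y$. Thus $Y'$ is a family.

{\em Step 6: The consistent members.}
Fix $H$ and $\mu$. Take any sequence $\ell_k\to0$ and consistent members $(y_k,s_k)$ of
the corresponding families, with densities $n_k'$. We may assume that $y_k\to y$. The
equation for $n_k'-n_k$ shows that this function has zero mean on each cell. Hence
$n_k'\wto n$. The limit in $w_kF_k=\sum_jn_{k,j}'f_j$ shows that $y$ is consistent.
Therefore $n_k'\in\mathcal N$ for large $k$.

Let $u_k$ and $\pi_k$ be equal to $u^s$ and $\ell_k\pi^s$ in the perturbed cells and
zero elsewhere. By consistency, $F_k=F+\na\pi_k+u_k+E_k$, where
$E_k=\sum_jC_jf_j+o(1)$ in $L^2_{\rm loc}(\mathcal O)$ and $|C|\le1/\mu$. Let $O_k$ be the
union of the cells with $\chi_Q(y_k)=1$. On $O_k$, we have $w_k\ge\ell_0$, and $m_k$ is
bounded in every Lebesgue space with finite exponent. The part of $O_k$ outside a large
compact subset of $\mathcal O$ has eventually small measure. We apply Lemma
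\ref{lem.resp} and take cell means, recalling that $u_k$ has zero mean on each cell.
For $\tilde m_k=m_k-m_Q-\Gamma(w_Q)u_k$, this gives
\begin{equation}\label{4.small}
  \limsup_{k\to\infty}\Big(\|\tilde m_k\|_{L^2(O_k)}
  +\|\omega_Q(y_k)-\omega_y\|_{L^2(O_k\cap\mathcal O)}\Big)\le\frac K\mu,
\end{equation}
where $K$ is independent of $\mu$. By H\"older's inequality, for large $k$,
$$
  \int_{O_k}|\tilde m_k|^q\le\Big(\int_{O_k}|\tilde m_k|^2\Big)^{3/4}
  \Big(\int_{O_k}|\tilde m_k|^{4q-6}\Big)^{1/4}\le K\mu^{-3/2}.
$$
So the cells in $O_k$ on which the mean of $|\tilde m_k|^q$ exceeds $\mu^{-5/4}$ have
total measure at most $K\mu^{-1/4}$. In the other cells of $O_k$, the definition of
$\mathcal C^1$ and \eqref{4.s} give $s_{Q,\alpha}=a_{Q,\alpha}(y_k)$.

For each $\omega$, at least $H\sum_\alpha\phi_\alpha(\omega)-5M_0$ of the $H$ labels lie
in some $I_\alpha(\omega)$ at distance at least $2/H$ from its end points. The
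indicator function of the cells with a given label converges weakly* to $1/H$. By
\eqref{4.small}, the end points for $\omega_Q(y_k)$ and for $\omega_y$ differ by less
than $1/H$, outside a subset of $O_k$ of measure $K_H/\mu^2$. Call a cell {\em complete}
if $s_{Q,\alpha}=1$ for some $\alpha$. Together with \eqref{4.list} and
\eqref{4.markov}, these facts show that the integral of $w_k$ outside the complete
cells is asymptotically at most
$$
  2\eps+KM_0/H+K_H\mu^{-1/4}.
$$
We choose $H$ and then $\mu$ such that this is at most $3\eps$. The choice does not
depend on the sequence. In a complete cell, $|c'-\bar c-c^1|\le3\eps$. By Lemma
\ref{lem.packet}, we have $1-|c'|^2\le7\eps$ outside a fraction $2\eps$ of the cell. Thus
$\mathcal I(n_k')\le K_1\eps$ for large $k$, where $K_1$ depends only on $|Q_T|$ and the
bound for $w$. Since the sequence was arbitrary, the proposition holds for all small
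$\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.seg}]
The sets $\{\mathcal I<2^{-i}\}$ are open in $\mathcal K$, and $\mathcal X(Y)$ is
compact for each family. By Propositions \ref{prop.base} and \ref{prop.step}, we find
families $Y_i$ and open sets $\mathcal N_i\subset\mathcal K$, starting from
$\mathcal N_0=\mathcal K$, such that
$$
  \mathcal X(Y_i)\subset\mathcal N_i,\qquad
  \overline{\mathcal N_i}\subset\mathcal N_{i-1}\cap\{\mathcal I<2^{-i}\}.
$$
Let $\mathcal X$ be the set of all limits in $\mathcal K$ of sequences
$n_k\in\mathcal X(Y_{i_k})$ with $i_k\to\infty$. This set is closed and contained in
every $\overline{\mathcal N_i}$, so its elements are segregated.

Convergence in $\mathcal K$ to a segregated limit is strong, because
$$
  \limsup_{k\to\infty}\|n_k\|_{L^2(Q_T)}\le\lim_{k\to\infty}\|w_k\|_{L^2(Q_T)}
  =\|w\|_{L^2(Q_T)}=\|n\|_{L^2(Q_T)}.
$$
Hence $\mathcal X$ is strongly compact, and the sequences defining it converge strongly.
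Lemma \ref{lem.geo} (ii) gives $\|R_k\|_{L^2(Q_T)}^2\le K\mathcal I(n_k)\to0$. Along a
subsequence, $F_k\wto F$ and $v_k\wto v$. We can pass to the limit in \eqref{2.relax}
and in the consistency relation, so $n$ solves \eqref{1.drift}. Every datum occurs in
every $\mathcal X(Y_i)$ and thus in $\mathcal X$. Finally, if $n^0$ is segregated, then
$\|n(t)\|_{L^2}\le\|w(t)\|_{L^2}\to\|n^0\|_{L^2}$, and the weak convergence
$n(t)\wto n^0$ is strong.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.mix}}\label{sec.mix}

We use Theorem \ref{thm.seg} with $\gamma(w)=w$, together with \eqref{2.red}. (If only
one composition occurs, a flow with $F=f_1$ is all that is needed. It is the limit of
the flows $\hat w$ in the proof of Proposition \ref{prop.base}.) Part (i) follows with
$a_i=e_i/\Lambda(e_i)$ and $n_i^0=\Lambda(e_i)\rho_i^0$. For part (iii), we take
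$n_j^0=\Lambda(\rho^0)$ where $\rho^0/\Lambda(\rho^0)=a_j$, and $n_j^0=0$ elsewhere.
This datum is segregated, so the claims follow from \eqref{2.red} and
\eqref{3.energy}. It remains to prove (ii).

{\em Step 1: Choice of the compositions.}
For a.e.\ $X$, the map $\rho\mapsto\sum_i\rho_ib_i(X)/\Lambda(\rho)$ takes different
values at the corners of the unit simplex. By analyticity, its level sets are null sets
in each face of positive dimension. Take a fine triangulation of the simplex. Move each
vertex slightly, independently and uniformly at random, within the face that contains
it in its relative interior. Let $a_j$ be the multiples of the new vertices with
$\Lambda(a_j)=1$. By Fubini's theorem, the fields $f_j=\sum_ia_{j,i}b_i$ satisfy (A3)
almost surely.

Barycentric coordinates give $\rho=\sum_j\lambda_j(\rho)a_j$ for all $\rho\ge0$, with
continuous, positively homogeneous $\lambda_j\ge0$. Given $\delta>0$, a sufficiently
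fine triangulation satisfies
\begin{equation}\label{5.net}
  \Big|\sum_j\lambda_j(\rho)\mathcal E(a_j)-\mathcal E(\rho)\Big|\le\delta\Lambda(\rho)
\end{equation}
for $\mathcal E=\Lambda$ and for all positively homogeneous $1$-Lipschitz functions
$\mathcal E$. The left-hand side vanishes if $\mathcal E$ is linear.

{\em Step 2: Concatenation.}
Let $t_i=2^{-i}T$ and $\delta_i=2^{-i}\delta_0$ for $i\ge0$, where $\delta_0$ is small.
On $[t_{i+1},t_i]$, we use compositions $a_j^i$ and coordinates $\lambda_j^i$ that
satisfy \eqref{5.net} with $\delta_i$. We also use a compact set $\mathcal X_i$ from
Theorem \ref{thm.seg}, for a constant $A$ specified below.

For $k\in\N$, we start at time $t_{k+1}$ from the datum $\lambda^k(\rho^0)$ and follow
a solution in $\mathcal X_k$. At each time $t_{i+1}$ with $i<k$, we restart with a
solution in $\mathcal X_i$ from
\begin{equation}\label{5.jump}
  n_l(t_{i+1}+)=\sum_j\lambda_l^i(a_j^{i+1})n_j(t_{i+1}-).
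\end{equation}
Then $\rho=\sum_jn_ja_j$ does not jump. By \eqref{5.net}, the jumps of $w$ and of
$\sum_jn_j\mathcal E(a_j)$ are at most $\delta_iw$.

Divide $w$ by the product of the factors $1+\delta_i$ for the restarts that have
already occurred. This product lies in $[1,2]$, and the quotient can only jump
downwards. Between the jumps, it satisfies \eqref{3.moser} with uniform constants, since
all $f_j$ are uniformly bounded. Thus $w\le A$ for a constant $A$ that does not depend
on $k$, on the triangulations, or on the sets $\mathcal X_i$. We use this constant
above. Since $sh'(s)=h(s)+G(s)$ is locally bounded, the jumps of $\int_\Omega h(w)dx$ are
at most $K\delta_i$. By \eqref{3.energy}, $v$ is bounded in $L^2$, uniformly in $k$.

{\em Step 3: The limit $k\to\infty$.}
A diagonal sequence converges in each $\mathcal X_i$, and weakly at each fixed time.
The linear relations \eqref{5.jump} pass to the limit. The limit $\rho$ is a weak solution to
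\eqref{1.mix} with datum $\rho^0$. It satisfies
$$
  \int_\Omega h(w(t))dx\le\int_\Omega h(\Lambda(\rho^0))dx+Kt,\qquad
  w(t)\wto\Lambda(\rho^0)\quad\mbox{as }t\to0.
$$
By strict convexity, $w(t)\to\Lambda(\rho^0)$ strongly. We add the identities
\eqref{3.energy} on the intervals, the conservation laws for $\int_\Omega n_jdx$, and the
jumps. Since $\sum_{t_{i+1}\le t}\delta_i\le K\delta_0t$, we obtain \eqref{1.eps} for
small $\delta_0$. If $\Lambda$ is linear, $w$ has no jumps and $\mathcal R=0$.

The choice $\mathcal E(\rho)=|\rho|$ and the weak convergence $\rho(t)\wto\rho^0$ give
$$
  \int_{\{\rho^0\neq0\}}\Big(|\rho(t)|-\rho(t)\cdot\frac{\rho^0}{|\rho^0|}\Big)dx\to0
$$
as $t\to0$ outside a null set of times. Together with
$\Lambda(\rho(t))\to\Lambda(\rho^0)$, this shows that $\rho(t)\to\rho^0$ in measure and
thus in $L^2(\Omega)$. Weak continuity in time removes the null set.

Finally, suppose that $\rho^0$ is not segregated. We apply \eqref{1.eps} to the distance
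from the coordinate axes. For small $\delta_0$, the function $\rho/\Lambda(\rho)$ equals
a mixed composition $a_j^0$ on a subset of $\Omega\times(T/2,T)$ of positive measure.
Triangulations for $i=0$ that have only the corners in common therefore give different
solutions, and Step 1 provides infinitely many of them. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Extensions and open problems}\label{sec.open}

\subsection{Species with equal forces}\label{sec.equal}

Let $\Lambda$ be linear, and suppose that any two of the fields $b_i/\Lambda(e_i)$ are
either identical or different a.e. This always holds for gravity. Then Theorem
\ref{thm.mix} (i) remains true. Indeed, we add up the quantities $\Lambda(e_i)\rho_i$
within each group of identical fields and solve for the sums $n$. To recover the
species, we mollify $n$ and $nv$ on the torus and transport the mollified initial
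densities with the velocity $\varphi_\delta*(nv)/(\varphi_\delta*n+\delta)$. Their
ratios to $\varphi_\delta*n+\delta$ stay in $[0,1]$. The weak* limits of the densities
solve the continuity equation with velocity $v$ and add up to $n$. The same argument
applies to \eqref{1.drift}, without segregation inside the groups.

\subsection{Comparison with classical solutions}\label{sec.stab}

Let $G$ and $\Lambda$ be of class $C^2$ for positive arguments. Suppose that
\eqref{1.mix} has a Lipschitz continuous solution $(\bar\rho,\bar v)$ on $\overline Q_T$
with positive densities. Then the solutions of Theorem \ref{thm.mix} (ii) with the same
datum satisfy
$$
  \sup_{0<t<T}\|\rho(t)-\bar\rho(t)\|_{L^2(\Omega)}^2+\|v-\bar v\|_{L^2(Q_T)}^2\le K\eps.
$$
This follows from the usual relative energy argument. Set
$\mathcal H(\rho)=h(\Lambda(\rho))+A_0|\rho|$, and write
$\Phi(\rho|\bar\rho)=\Phi(\rho)-\Phi(\bar\rho)-\Phi'(\bar\rho)\cdot(\rho-\bar\rho)$. By
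homogeneity, $|\Lambda(\rho|\bar\rho)|$ is bounded by a multiple of
$|\rho|-\rho\cdot\bar\rho/|\bar\rho|$. Hence
$\mathcal H(\rho|\bar\rho)\ge|\rho-\bar\rho|^2/K$ on bounded sets if $A_0$ is large.
Since $p=\rho\cdot\mathcal H'(\rho)-\mathcal H(\rho)$, estimates \eqref{1.eps} and the test
function $\mathcal H'(\bar\rho)$ give
\begin{align*}
  \int_\Omega\mathcal H(\rho|\bar\rho)(t)dx\le K\eps+\int_0^t\int_\Omega\Big(
  &(v-\bar v)\cdot\na(p-\bar p)-p(\rho|\bar\rho)\diver\bar v\\
  &-\sum_i(\rho_i-\bar\rho_i)(v-\bar v)\cdot\na\pa_i\mathcal H(\bar\rho)\Big)dxd\tau.
\end{align*}
We insert $\na(p-\bar p)=-(v-\bar v)+\sum_i(\rho_i-\bar\rho_i)b_i$ and apply Young's
inequality and Gronwall's lemma.

\subsection{Selection of solutions}

Our solutions are not obtained as limits of vanishing molecular diffusion, and the
construction does not single out a physical one. For $\gamma=1$ and mixed data, the
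solutions of Theorem \ref{thm.seg} separate instantly and attain the datum only weakly.
For \eqref{1.mix}, we do not know whether $\eps=0$ can be reached in \eqref{1.eps} for
all data. Theorem \ref{thm.mix} (iii) achieves this for finitely many initial
compositions.

\subsection{Different mobilities}

If the coefficient in Darcy's law depends on the composition, the admissible relative
fluxes depend on the velocity and degenerate at a critical velocity. The De Giorgi
argument of Proposition \ref{prop.base} then fails in its present form, and we do not
treat this case. For two species in one space dimension, see \cite{Elb26}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{Ali79} N.~Alikakos. $L^p$ bounds of solutions of reaction-diffusion equations.
{\em Commun. Partial Differ. Eqs.} 4 (1979), 827--868.

\bibitem{BGHP85} M.~Bertsch, M.~Gurtin, D.~Hilhorst, and L.~Peletier. On interacting
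populations that disperse to avoid crowding: preservation of segregation.
{\em J. Math. Biol.} 23 (1985), 1--13.

\bibitem{BHIM12} M.~Bertsch, D.~Hilhorst, H.~Izuhara, and M.~Mimura. A nonlinear
parabolic-hyperbolic system for contact inhibition of cell-growth.
{\em Differ. Eqs. Appl.} 4 (2012), 137--157.

\bibitem{Bre73} H.~Brezis. {\em Op\'erateurs maximaux monotones et semi-groupes de
contractions dans les espaces de Hilbert}. North-Holland, Amsterdam, 1973.

\bibitem{CSV13} L.~Caffarelli, F.~Soria, and J.~L.~V\'azquez. Regularity of solutions of
the fractional porous medium flow. {\em J. Eur. Math. Soc.} 15 (2013), 1701--1746.

\bibitem{CaVa10} L.~Caffarelli and A.~Vasseur. Drift diffusion equations with fractional
diffusion and the quasi-geostrophic equation. {\em Ann. Math.} 171 (2010), 1903--1930.

\bibitem{CJSY26} J.~A.~Carrillo, A.~J\"ungel, J.~Skrzeczkowski, and Y.~Yao.
Non-uniqueness of weak solutions to cross-diffusion systems with advection.
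arXiv:2606.25783.

\bibitem{CCF21} \'A.~Castro, D.~C\'ordoba, and D.~Faraco. Mixing solutions for the Muskat
problem. {\em Invent. Math.} 226 (2021), 251--348.

\bibitem{CFM22} \'A.~Castro, D.~Faraco, and F.~Mengual. Localized mixing zone for Muskat
bubbles and turned interfaces. {\em Ann. PDE} 8 (2022). arXiv:2102.07451.

\bibitem{CFG11} D.~C\'ordoba, D.~Faraco, and F.~Gancedo. Lack of uniqueness for weak
solutions of the incompressible porous media equation.
{\em Arch. Ration. Mech. Anal.} 200 (2011), 725--746.

\bibitem{DeSz09} C.~De Lellis and L.~Sz\'ekelyhidi Jr. The Euler equations as a
differential inclusion. {\em Ann. Math.} 170 (2009), 1417--1436.

\bibitem{DHJ23} P.-E.~Druet, K.~Hopf, and A.~J\"ungel. Hyperbolic-parabolic normal form
and local classical solutions for cross-diffusion systems with incomplete diffusion.
{\em Commun. Partial Differ. Eqs.} 48 (2023), 863--894.

\bibitem{DrJu20} P.-E.~Druet and A.~J\"ungel. Analysis of cross-diffusion systems for
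fluid mixtures driven by a pressure gradient. {\em SIAM J. Math. Anal.} 52 (2020),
2179--2197. arXiv:1911.10160.

\bibitem{Dug51} J.~Dugundji. An extension of Tietze's theorem.
{\em Pacific J. Math.} 1 (1951), 353--367.

\bibitem{Elb26} C.~Elbar. Global existence for a system without self-diffusion and
different mobilities. arXiv:2604.14775.

\bibitem{ElPa26} C.~Elbar and G.~Parker. Interfaces and non-uniqueness in a
cross-diffusion system with independent drifts. arXiv:2606.25781.

\bibitem{FoSz18} C.~F\"orster and L.~Sz\'ekelyhidi Jr. Piecewise constant subsolutions
for the Muskat problem. {\em Commun. Math. Phys.} 363 (2018), 1051--1080.

\bibitem{GPS19} P.~Gwiazda, B.~Perthame, and A.~\'Swierczewska-Gwiazda. A two-species
hyperbolic-parabolic model of tissue growth.
{\em Commun. Partial Differ. Eqs.} 44 (2019), 1605--1618.

\bibitem{Hol67} W.~Holszty\'nski. Universal mappings and fixed point theorems.
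{\em Bull. Acad. Polon. Sci.} 15 (1967), 433--438.

\bibitem{HoJu25} K.~Hopf and A.~J\"ungel. Convergence of a finite volume scheme and
dissipative measure-valued--strong stability for a hyperbolic-parabolic cross-diffusion
system. {\em Numer. Math.} 157 (2025).

\bibitem{Jac22} M.~Jacobs. Lagrangian solutions to the porous media equation and
reaction diffusion systems. arXiv:2208.01792.

\bibitem{KiMe18} I.~Kim and A.~R.~M\'esz\'aros. On nonlinear cross-diffusion systems: an
optimal transport approach. {\em Calc. Var. Partial Differ. Eqs.} 57 (2018), no.~79.

\bibitem{Kry07} N.~V.~Krylov. Parabolic and elliptic equations with VMO coefficients.
{\em Commun. Partial Differ. Eqs.} 32 (2007), 453--475.

\bibitem{LSU68} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, and N.~N.~Ural'tseva.
{\em Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc.,
Providence, 1968.

\bibitem{MePa26} A.~R.~M\'esz\'aros and G.~Parker. Existence theory for a cross-diffusion
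system with independent drifts: mixing dynamics. arXiv:2603.18770.

\bibitem{MuSv03} S.~M\"uller and V.~\v{S}ver\'ak. Convex integration for Lipschitz
mappings and counterexamples to regularity. {\em Ann. Math.} 157 (2003), 715--742.

\bibitem{Ott99} F.~Otto. Evolution of microstructure in unstable porous media flow: a
relaxational approach. {\em Commun. Pure Appl. Math.} 52 (1999), 873--915.

\bibitem{SaSc26} F.~Santambrogio and S.~M.~Schulz. Segregated solutions of a degenerate
cross-diffusion system with drifts. arXiv:2606.16367.

\bibitem{Skr26} J.~Skrzeczkowski. Global solutions to cross-diffusion systems with
independent advections in one dimension. arXiv:2603.20153.

\bibitem{Sze12} L.~Sz\'ekelyhidi Jr. Relaxation of the incompressible porous media
equation. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 45 (2012), 491--509.

\end{thebibliography}

\end{document}
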